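# A short proof of the Grbić–Theriault–Wu decomposition of looped co-H-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grbić, Theriault and Wu proved that a simply connected $p$-local co-H-space $Y$ has a decomposition $\Omega Y\simeq A^{\min}(Y)\times\Omega\bigvee_{n\ge2}Q_nB(Y)$. They obtained a similar decomposition for every natural coalgebra-split sub-Hopf algebra of the tensor algebra. We give a direct proof that uses neither the Selick–Theriault–Wu realization theorem nor James–Hopf invariants. The key observation is that the connecting map of a fibration of simply connected spaces has a section as soon as its suspension does. This reduces the theorem to linear algebra over the symmetric groups. The same constructions give the Hilton–Milnor theorem for co-H-spaces.

## 1. Introduction

### 1.1 The theorem

Fix a prime $p$, and put $k=\mathbb F_p$ and $R=\mathbb Z_{(p)}$. Spaces are pointed and have the homotopy type of CW complexes.

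Let $T(V)=\bigoplus_n T_n(V)$, with $T_n(V)=V^{\otimes n}$, be the tensor Hopf algebra in which the $k$-vector space $V$ is primitive. There are no nonzero natural linear maps $T_m\to T_n$ for $m\ne n$, and $\operatorname{End}(T_n)=k\Sigma_n$ [GW, Lemma 3.8].

Call a natural sub-Hopf algebra $B\subset T$ *split* if the inclusion has a natural linear retraction. In particular, coalgebra-split sub-Hopf algebras are split. A split $B$ has the form $\bigoplus_n B_n$, where $B_n$ is the image of an idempotent of $k\Sigma_n$. As in [SW1], this defines $B(V)$ for graded $V$ too, with permutations acting by the Koszul sign rule. Write $\bar B$ for the augmentation ideal, and put
$$Q_nB=(\bar B/\bar B^2)_n,\qquad A=k\otimes_BT=T/\bar BT .$$

**Theorem A.** *Let $B\subset T$ be a split natural sub-Hopf algebra. Let $Y$ be a simply connected $p$-local co-H-space, and let $V=\Sigma^{-1}\widetilde H_*(Y;k)$. There are simply connected co-H-spaces $Q_n(Y)$ and a homotopy fibration sequence*
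$$\Omega W\xrightarrow{\Omega\phi}\Omega Y\xrightarrow{\ \partial\ }F\xrightarrow{\ j\ }W\xrightarrow{\ \phi\ }Y,\qquad W=\bigvee_{n\ge1}Q_n(Y),$$
*with the following properties, where homology has coefficients in $k$.*

1. *The map $j$ is null-homotopic, and $\Omega Y\simeq \Omega W\times F$.*
2. *$\widetilde H_*Q_n(Y)\cong\Sigma Q_nB(V)$.*
3. *$H_*\Omega W\cong B(V)$ and $H_*F\cong A(V)$. Moreover, for the filtrations induced by the powers of the augmentation ideal of $H_*\Omega Y$, the associated graded of $H_*\Omega W\to H_*\Omega Y\to H_*F$ is the sequence of coalgebras $B(V)\to T(V)\to A(V)$.*
4. *There is a splitting $\Sigma\Omega Y\simeq\bigvee_{n\ge1} Y^{[n]}$ with $\widetilde H_*Y^{[n]}\cong\Sigma V^{\otimes n}$, and $Q_n(Y)$ is a retract of $Y^{[n]}$.*

*The spaces, maps and splittings are natural up to homotopy for co-H-maps.*

Selick and Wu defined a coalgebra-split sub-Hopf algebra $B^{\max}$ with $B_1^{\max}=0$ and $k\otimes_{B^{\max}}T\cong A^{\min}$. See [SW1, Proposition 6.1 and Theorem 6.5], recalled in [W, §2.1]. For this $B$, the space $Q_1(Y)$ is contractible. With $A^{\min}(Y):=F$, as in [GTW1], Theorem A then becomes the main theorem of that paper, Theorem 1.1. For general $B$ it gives Theorems 2.3 and 2.4 there; see also Remark 5.1. We use the numbering of the arXiv version.

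### 1.2 Previous proofs

Selick and Wu treated suspensions [SW1, SW2]. Selick, Theriault and Wu treated coassociative co-H-spaces [STW1]. In [STW2] they realized natural coalgebra decompositions of $T$ for general simply connected co-H-spaces, without identifying the factor $B^{\max}(Y)$ as a loop space.

The proof in [GTW1] is the only proof of the full statement that I know. It uses three substantial inputs:

- the realization theorem of [STW2];
- the suspension splitting of the resulting retracts of $\Omega Y$ [GTW2];
- a tower of natural coalgebra splittings of $B$, obtained by the method of Li, Lei and Wu [LLW].

### 1.3 What is new

The contribution here is a proof that needs none of these inputs. We cut retracts out of the spaces $\Sigma(\Omega Y)^{\wedge n}$ using idempotents. We map some of them to $Y$ by commutators, which defines $\phi$. We map others to $\Sigma\Omega Y$ by multiplication, which gives a section of $\Sigma\partial$. Lemma 2.1 then gives the product decomposition. No coalgebra map has to be constructed or realized.

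The proof also covers $p=2$ and requires no finite type hypothesis. It does not reprove the theorem of [STW2] for arbitrary coalgebra retracts of $T$.

Several ingredients are known, and we include their short proofs. Proposition 3.1 is in substance algebra from [SW1, LLW]. Desuspended smash products of co-H-spaces, their Whitehead products, and the splitting of $\Sigma\Omega Y$ appear in Gray's paper [Gr], which extends work of Theriault; see also [GTW2]. Obtaining a factor of a loop space as the fibre of a wedge of Whitehead products goes back at least to Cohen and Neisendorfer [CN]. Lemma 2.1 is elementary, but I do not know a reference for it or for its use in this problem.

### 1.4 Classical tools

We use the following facts, in which $K$ is a field.

**(F1)** A map of simply connected spaces is an equivalence if it is a homology isomorphism over every prime field. For $p$-local spaces it suffices to check $k$ and $\mathbb Q$.

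**(F2)** Co-H-structures on $Y$ correspond to homotopy sections $s$ of the evaluation $\mathrm{ev}\colon\Sigma\Omega Y\to Y$, and co-H-maps commute with these sections up to homotopy [Ga, §1]. A retract of a suspension is a co-H-space.

**(F3)** Let $X$ be a simply connected co-H-space and put $I=\widetilde H_*(\Omega X;K)$. The homology suspension induces an isomorphism $I/I^2\cong\Sigma^{-1}\widetilde H_*(X;K)$. The algebra $H_*(\Omega X;K)$ is the tensor algebra on any graded complement of $I^2$ in $I$ [Be].

Indeed, the natural maps $I/I^2\to\Sigma^{-1}\widetilde H_*X$ and $T(I/I^2)\to\bigoplus_n I^n/I^{n+1}$ are isomorphisms for suspensions of connected spaces, by the Bott–Samelson theorem. Hence they are isomorphisms for retracts of such suspensions.

**(F4)** Let $F$ be the homotopy fibre of a map $W\to Y$ of simply connected spaces. If $H_*(\Omega Y;K)$ is a free left $H_*(\Omega W;K)$-module, then the connecting map induces an isomorphism
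$$K\otimes_{H_*\Omega W}H_*\Omega Y\cong H_*F .$$

Indeed, $F$ is the homotopy orbit space of $\Omega W$ acting on $\Omega Y$, and the bar spectral sequence $\operatorname{Tor}^{H_*\Omega W}(K,H_*\Omega Y)\Rightarrow H_*F$ of [Mo] collapses to its edge.

## 2. One suspension is enough

**Lemma 2.1.** *Let $\Omega Y\xrightarrow{\partial}F\xrightarrow{j}W\xrightarrow{\phi}Y$ be a homotopy fibration sequence with $W$ and $Y$ simply connected. If $\Sigma\partial$ has a homotopy section, then $j$ is null-homotopic, $\partial$ has a homotopy section, and $\Omega Y\simeq\Omega W\times F$.*

*Proof.* Let $\tau$ be a section of $\Sigma\partial$, and form the cofibration sequence
$$F\xrightarrow{\ j\ }W\xrightarrow{\ i\ }W\cup_jCF\xrightarrow{\ q\ }\Sigma F .$$
The canonical null-homotopy of $j\partial$ gives a map from the mapping cone of $\Omega Y\to *$ to the mapping cone of $j$. This is a map $c\colon\Sigma\Omega Y\to W\cup_jCF$ with $qc\simeq\Sigma\partial$. Thus $c\tau$ is a section of $q$, and
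$$(i,c\tau)\colon W\vee\Sigma F\longrightarrow W\cup_jCF$$
is an integral homology isomorphism. Since $F$ is connected, both spaces are simply connected, so this map is an equivalence. Hence $i$ has a left homotopy inverse. As $ij$ is null-homotopic, so is $j$.

A null-homotopy of $j$ lifts the identity of $F$ to a section $t\colon F\to\Omega Y$ of $\partial$. The long exact homotopy sequence therefore splits, and $(\omega,x)\mapsto\Omega\phi(\omega)\cdot t(x)$ is an equivalence $\Omega W\times F\to\Omega Y$. ∎

## 3. The algebra

Call $\lambda\in\mathbb Z\Sigma_n$ a *Lie element* if $\lambda(x_1\cdots x_n)$ is an integer combination of iterated brackets, each containing every $x_i$ exactly once.

**Proposition 3.1.** *Let $B$ be split. There are idempotents $e_n,a_n\in R\Sigma_n$ and Lie elements $\lambda_n\in\mathbb Z\Sigma_n$, for $n\ge1$, with the following property. For a graded vector space $V$ over $K=k$ or $\mathbb Q$, put*
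$$E=\bigoplus_{n\ge1}e_nV^{\otimes n},\qquad C=K\oplus\bigoplus_{n\ge1}a_nV^{\otimes n}.$$
*Let $\lambda\colon T(E)\to T(V)$ be the algebra map given by $\lambda_n$ on $e_nV^{\otimes n}$. Then*
$$\mu\colon T(E)\otimes C\to T(V),\qquad u\otimes c\mapsto\lambda(u)c,$$
*is an isomorphism. If $K=k$, the image of $\lambda$ is $B(V)$, and consequently $e_nV^{\otimes n}\cong Q_nB(V)$ and $C\cong A(V)$.*

*Proof.* Until the last step we work with ungraded vector spaces over $k$, and we grade $T$ by tensor length.

*Freeness.* By Milnor–Moore [MM, Theorem 4.4], $T(V)$ is a free left module over its sub-Hopf algebra $B(V)$. So multiplication $B\otimes C\to T$ is an isomorphism for any homogeneous complement $C$ of $\bar BT$.

It follows that $0\to T\otimes V\to T\to k\to0$ is a free resolution over $B$. Hence $\operatorname{Tor}^B_2(k,k)=0$, and $\bar B$ is a free $B$-module. For any homogeneous complement $E$ of $\bar B^2$ in $\bar B$, we get $\bar B\cong B\otimes E$, and therefore $B\cong T(E)$.

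*Natural complements.* Call a functor *projective of length $n$* if it is a direct summand of a finite sum of copies of $T_n$. The functor $\operatorname{Hom}(T_n,-)$ identifies the category of these functors with that of finitely generated projective $k\Sigma_n$-modules, and it preserves injections. Since $k\Sigma_n$ is self-injective, every natural injection between such functors splits.

Put $C_0=k$. Suppose that natural complements $E_i\subset B_i$ and $C_i\subset T_i$ have been chosen for $i<n$. By freeness,
$$(\bar B^2)_n\cong\bigoplus_{\substack{r\ge2\\ i_1+\dots+i_r=n}}E_{i_1}\otimes\dots\otimes E_{i_r},
\qquad(\bar BT)_n\cong\bigoplus_{i=1}^nB_i\otimes C_{n-i}.$$
Both functors are projective of length $n$. They therefore have natural complements $E_n$ in $B_n$ and $C_n$ in $T_n$, respectively. These are summands of $T_n$, so $E_n=e_nT_n$ and $C_n=a_nT_n$ for idempotents $e_n,a_n\in k\Sigma_n$.

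*Lie generators.* We use a form of Dynkin's operator. Let $V$ have basis $x_1,\dots,x_n$. Let $D$ be the derivation of $T(V)$ that multiplies each word by its degree in $x_1$. It commutes with permutations of tensor factors, so it preserves $B(V)$. With $\chi$ the antipode and $\Delta u=\sum u'\otimes u''$, set
$$\rho(u)=\sum D(u')\chi(u'').$$
Since $B$ is a sub-Hopf algebra, $\rho(u)\in Du+\bar B^2$ for $u\in\bar B$. For a letter $y$ and a nonempty word $u$, we have $\rho(y)=Dy$ and
$$\rho(yu)=D(y)\sum u'\chi(u'')+y\rho(u)-\rho(u)y=[y,\rho(u)].$$
Thus $\rho$ takes multilinear polynomials to multilinear Lie polynomials.

Apply this to $u=e_n(x_1\cdots x_n)$, for which $Du=u$. We obtain a Lie element $\lambda_n$ with $\lambda_n(x_1\cdots x_n)=\rho(u)\in u+\bar B^2$. By naturality, $\lambda_nz\in e_nz+\bar B^2$ for every $V$ and every $z\in V^{\otimes n}$. So the $\lambda_n$ embed $E$ as a complement of $\bar B^2$ in $\bar B$. By freeness, $\lambda\colon T(E)\to B$ and $\mu$ are isomorphisms.

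*Gradings and coefficients.* In each length these two isomorphisms correspond to isomorphisms of projective $k\Sigma_n$-modules. Tensoring with $V^{\otimes n}$ over $k\Sigma_n$ gives the same isomorphisms for graded $V$.

Every idempotent of $k\Sigma_n$ lifts to $R\Sigma_n$. To see this, first lift it to the complete ring $\mathbb Z_p\Sigma_n$. Since $\mathbb Q\Sigma_n$ is a product of matrix algebras over $\mathbb Q$, the lift has the form $gfg^{-1}$, with $f\in\mathbb Q\Sigma_n$ idempotent and $g\in(\mathbb Q_p\Sigma_n)^\times$. Now replace $g$ by a sufficiently close rational unit.

Lift all the $e_n$ and $a_n$. In length $n$, the formula for $\mu$ now defines a map of finitely generated projective $R\Sigma_n$-modules. It is an isomorphism modulo $p$, hence an isomorphism. Tensoring with $V^{\otimes n}$ proves the claim for $K=\mathbb Q$. ∎

## 4. Three constructions

Let $Y$ be as in Theorem A, and let $G$ be a functorial topological group model of $\Omega Y$. Homology has coefficients in $K=k$ or $\mathbb Q$. The spaces and maps we construct do not depend on $K$. Write
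$$h(X)=\Sigma^{-1}\widetilde H_*X,\qquad H=H_*G,\qquad I=\widetilde H_*G,\qquad V=h(Y).$$
Thus $h(\Sigma G^{\wedge n})=I^{\otimes n}$.

By (F2) and (F3), the self-map $s\circ\mathrm{ev}$ of $\Sigma G$ induces an idempotent $\pi$ of $I$ with kernel $I^2$. Identify $V$ with its image, using $s_*$. Then $H=T(V)$ as an algebra, and $I^n=\bigoplus_{m\ge n}V^{\otimes m}$. Since $V$ lies in positive degrees, tensor length is bounded in each homological degree.

### 4.1 Retracts

Let $e\in R\Sigma_n$ be an idempotent. There is a self-map $f$ of $\Sigma G^{\wedge n}$ inducing the idempotent $e\,\pi^{\otimes n}$, built in two steps:

- To realize $\pi^{\otimes n}$, apply $s\circ\mathrm{ev}$ to the suspension coordinate together with each smash factor in turn.
- To realize $e$, write $e=z/d$ with $z\in\mathbb Z\Sigma_n$ and $d$ prime to $p$. Add permutations using the suspension coordinate to realize $z$, and compose with an inverse of the equivalence $d\cdot\mathrm{id}$.

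Let $Y(e)$ be the mapping telescope of $f$. The sum of the two canonical maps
$$\Sigma G^{\wedge n}\longrightarrow Y(e)\vee\operatorname{Tel}(1-f)$$
induces the decomposition $I^{\otimes n}=\operatorname{im}f_*\oplus\ker f_*$. By (F1) it is an equivalence. So $Y(e)$ is a retract of $\Sigma G^{\wedge n}$, and hence a simply connected $p$-local co-H-space. Its inclusion $\iota\colon Y(e)\to\Sigma G^{\wedge n}$ identifies
$$h(Y(e))=eV^{\otimes n}\subset I^{\otimes n}.$$

### 4.2 Products

Adding the suspensions of the two projections and the quotient map gives the usual equivalence
$$\Sigma(G\times G)\simeq\Sigma G\vee\Sigma G\vee\Sigma(G\wedge G).$$
The restriction of the suspended multiplication to the last summand is the Hopf construction $\Sigma G\wedge G\to\Sigma G$. It induces the product $I\otimes I\to I$. Iterating it gives maps
$$m_n\colon\Sigma G^{\wedge n}\to\Sigma G$$
that induce the products $I^{\otimes n}\to I$. In particular, $m_n\iota\colon Y(e)\to\Sigma G$ induces the inclusion $eV^{\otimes n}\subset I$.

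### 4.3 Commutators

**Lemma 4.1.** *Let $\lambda\in\mathbb Z\Sigma_n$ be a Lie element. Let $\iota\colon X\to\Sigma G^{\wedge n}$ be the inclusion of a retract with $h(X)=U\subset V^{\otimes n}$. Write $H_*\Omega X=T(U)$ by choosing a linear section of the homology suspension. There is a map $\psi\colon X\to Y$, independent of this choice, such that*
$$(\Omega\psi)_*(u)\equiv\lambda u\pmod{I^{n+1}}\qquad\text{for all }u\in U .$$

*Proof.* In $\lambda$, replace brackets by group commutators, and replace the integer combination by the corresponding product of powers. This gives a group word $w(g_1,\dots,g_n)$ that is trivial whenever some $g_i=1$. It therefore defines a map $w\colon G^{\wedge n}\to G$. Its Magnus expansion is
$$w(1+x_1,\dots,1+x_n)=1+\lambda(x_1\cdots x_n)+(\text{terms of degree}>n).$$

The pointwise product of maps $G^n\to G$ induces the convolution product in $\operatorname{Hom}(H^{\otimes n},H)$. In this algebra, write the map induced by the $i$th projection as $1+x_i$. Then $x_i$ takes values in $I$, so a monomial of degree $r$ in the $x_i$ takes values in $I^r$. The Magnus expansion is thus finite in each homological degree, and it computes $w_*$.

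On $I^{\otimes n}$ the convolution unit vanishes. The monomial $x_{\sigma(1)}\cdots x_{\sigma(n)}$ sends $y_1\otimes\dots\otimes y_n$ to $\pm y_{\sigma(1)}\cdots y_{\sigma(n)}$, with the Koszul sign. Hence
$$w_*(I^{\otimes n})\subset I^n,\qquad w_*(u)\equiv\lambda u\pmod{I^{n+1}}\quad\text{for }u\in V^{\otimes n}.$$

Let $\widehat w\colon\Sigma G^{\wedge n}\to Y$ be adjoint to $w$, and set $\psi=\widehat w\iota$. By Bott–Samelson, $(\Omega\widehat w)_*\colon T(I^{\otimes n})\to H$ is the algebra map extending $w_*$. It therefore sends decomposable elements into $I^{2n}\subset I^{n+1}$. By naturality of the homology suspension, $(\Omega\iota)_*(u)$ equals the generator $u\in I^{\otimes n}$ plus a decomposable element. The congruence follows. ∎

## 5. Proof of Theorem A

Take $e_n,a_n,\lambda_n$ from Proposition 3.1. Put $Q_n(Y)=Y(e_n)$ and $W=\bigvee_nQ_n(Y)$. Then (2) holds by Proposition 3.1 and §4.1. Define $\phi\colon W\to Y$ on $Q_n(Y)$ by applying Lemma 4.1 to $\lambda_n$, and let $F$ be its homotopy fibre.

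**The homology of $F$.** By (F3), the chosen generators of the algebras $H_*\Omega Q_n(Y)$ together give $H_*\Omega W=T(E)$. Consider the map
$$\mu'\colon H_*\Omega W\otimes C\to H,\qquad u\otimes c\mapsto(\Omega\phi)_*(u)\,c .$$
Grade both sides by total tensor length in $V$. The map $\mu$ of Proposition 3.1 is an isomorphism preserving length. By Lemma 4.1, $\mu'-\mu$ strictly raises length. Length is bounded in each homological degree, so $\mu'$ is an isomorphism of filtered vector spaces, with associated graded map $\mu$.

Thus $H$ is the free left $H_*\Omega W$-module on $C$. By (F4),
$$\partial_*|_C\colon C\xrightarrow{\ \cong\ }H_*F,\qquad \ker\partial_*=\mu'(\widetilde H_*\Omega W\otimes C).\tag{$*$}$$

For $K=k$, this gives $H_*\Omega W\cong B(V)$ and $H_*F\cong A(V)$. It also shows that the associated graded spaces of $\operatorname{im}(\Omega\phi)_*$ and $\ker\partial_*$ are $B(V)$ and $\bar B(V)T(V)$. The reduced diagonal of $H$ takes values in $I\otimes I$, so $V$ is primitive in the associated graded Hopf algebra of $H$. This proves (3).

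**The splitting.** By §4.2, the maps $m_n\iota$ define a map
$$\theta\colon\bigvee_{n\ge1}Y(a_n)\longrightarrow\Sigma\Omega Y$$
that induces the inclusion $C\cap I\subset I$. By $(*)$, the composite $\Sigma\partial\circ\theta$ is a homology isomorphism over both $k$ and $\mathbb Q$.

The space $F$ is connected and $p$-local, since it is the fibre of a map of simply connected $p$-local spaces. So $\Sigma\partial\circ\theta$ is an equivalence by (F1). Therefore $\Sigma\partial$ has a section, and Lemma 2.1 proves (1).

**The summands of $\Sigma\Omega Y$.** Let $Y^{[n]}=Y(1)$, where $1\in R\Sigma_n$. The maps $m_n\iota$ give a map $\bigvee_nY^{[n]}\to\Sigma\Omega Y$ inducing $\bigoplus_{n\ge1}V^{\otimes n}\cong I$. It is therefore an equivalence. The composite of inclusions and retractions
$$Y(e_n)\to\Sigma G^{\wedge n}\to Y^{[n]}\to\Sigma G^{\wedge n}\to Y(e_n)$$
induces the identity in homology, so it too is an equivalence. This proves (4).

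**Naturality.** The elements $e_n,a_n,\lambda_n$ and the group words are chosen once, independently of $Y$. To keep track of homotopies, let $\mathcal C$ be the $\infty$-category of pairs $(Y,s)$ as in (F2), with $Y$ simply connected and $p$-local. A morphism is a map $g\colon Y\to Y'$ together with a homotopy $s'g\simeq(\Sigma\Omega g)s$. On $\mathcal C$, the map $s$ is a natural transformation.

Everything above, including the proof of Lemma 2.1, is built from $s$, evaluation and the operations of $G$. The constructions use only composition, adjunction, smash products, sums along a suspension coordinate, homotopy limits and colimits, and inversion of equivalences. They can therefore be performed in the category of functors from $\mathcal C$ to pointed spaces, where equivalences are detected objectwise. The chosen homology generators were used only in homology calculations.

By (F2), every co-H-map $g$ underlies a morphism of $\mathcal C$. The functors $Y(e)$ and $F$ are natural retracts of $\Sigma(\Omega Y)^{\wedge n}$ and $\Omega Y$. So the homotopy classes of the maps induced on them depend only on the homotopy class of $g$. We obtain functors and natural transformations on the homotopy category of co-H-spaces and co-H-maps. ∎

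**Remark 5.1.** These spaces agree with the earlier ones in the finite type setting of [STW2, GTW2], where a mod $p$ homology isomorphism is an equivalence.

The space $Y^{[n]}$ maps by a homology isomorphism to the $n$th summand of any wedge decomposition of $\Sigma\Omega Y$ that splits the filtration by the $I^n$. It is thus the space written $[\Sigma\Omega Y]_n$ in [GTW1].

By (1) and (3), $\Omega W$ is a geometric realization of $B$. Suppose $r\colon\Omega Y\to Z$ is the retraction onto another one. That is, the corresponding idempotent of $H$ preserves the filtration, and its associated graded has image $B(V)$. This graded idempotent is the identity on $B(V)$, so $r\circ\Omega\phi\colon\Omega W\to Z$ is a homology isomorphism by (3). This is the equivalence in [GTW1, Theorem 2.3(3)].

## 6. The Hilton–Milnor theorem for co-H-spaces

The other decomposition in [GTW1], its Theorem 1.2, also follows from §4. No localization is needed, and $K$ now ranges over all prime fields.

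Let $\alpha$ run through the ordered basic products on $m$ letters. These form a basis of the free Lie algebra. If $\alpha$ has letters $i_1,\dots,i_n$, read from left to right, let $\lambda_\alpha\in\mathbb Z\Sigma_n$ be the Lie element given by its bracketing. For positively graded vector spaces $V_1,\dots,V_m$, put $V_\alpha=V_{i_1}\otimes\dots\otimes V_{i_n}$. The ordered product of the algebra maps extending the $\lambda_\alpha$ is an isomorphism
$$\bigotimes_\alpha T(V_\alpha)\xrightarrow{\ \cong\ }T(V_1\oplus\dots\oplus V_m).\tag{$**$}$$
This is the classical Hilton–Milnor theorem [Wh, Chapter XI, §6] for wedges of spheres, read in homology.

**Theorem B.** *Let $Y_1,\dots,Y_m$ be simply connected co-H-spaces, and put $V_i=h(Y_i)$. There are simply connected co-H-spaces $M_\alpha$ with $h(M_\alpha)\cong V_\alpha$ and*
$$\Omega(Y_1\vee\dots\vee Y_m)\simeq\prod_\alpha\Omega M_\alpha .$$
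*If $Y_i=\Sigma X_i$ for all $i$, then $M_\alpha\simeq\Sigma X_{i_1}\wedge\dots\wedge X_{i_n}$.*

*Proof.* Use the notation of §4 for $Y=\bigvee_i Y_i$, so that $V=\bigoplus_i V_i$. The composite
$$\Sigma G\xrightarrow{\mathrm{ev}}Y\to Y_i\to Y\xrightarrow{\ s\ }\Sigma G$$
induces an idempotent $\pi_i$ of $I$ with image $V_i$. Apply the telescope construction of §4.1 to $\pi_{i_1}\otimes\dots\otimes\pi_{i_n}$, which involves no denominators. It gives a retract $M_\alpha$ of $\Sigma G^{\wedge n}$ with $h(M_\alpha)=V_\alpha$. Lemma 4.1, applied to $\lambda_\alpha$, gives a map $\psi_\alpha\colon M_\alpha\to Y$.

Multiply the $\Omega\psi_\alpha$ in order, to get a map from the weak product of the $\Omega M_\alpha$ to $\Omega Y$. In homology it differs from $(**)$ by terms that raise length, so it is an isomorphism. Both spaces are connected H-spaces, so the map is an equivalence. There are finitely many $\alpha$ of each length $n$, and the corresponding $M_\alpha$ are $n$-connected. Hence the weak product has the weak homotopy type of the product.

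If $Y_i=\Sigma X_i$, let $X_i\to G$ be adjoint to the inclusion of $Y_i$ in $Y$. Its induced map, followed by $\pi_i$, is an isomorphism $\widetilde H_*X_i\to V_i$. So the composite
$$\Sigma X_{i_1}\wedge\dots\wedge X_{i_n}\to\Sigma G^{\wedge n}\to M_\alpha$$
is an equivalence by (F1). ∎
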